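# Exact spatial shape of avalanches with large aspect ratio in the Brownian force model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider avalanches of given total size $S$ and extension $\ell$ in the Brownian force model (BFM). For an elastic line, Thiery, Le Doussal and Wiese predicted from a formal path integral that the shape becomes deterministic at large aspect ratio $a=S/\ell^4$, and they found the limit numerically. We prove this prediction, together with a central limit theorem for the shape. Both extend to interfaces of dimension $d\le15$ and to confinement in any bounded Lipschitz domain. On the line we solve the problem in closed form. The optimal shape is an explicit Fourier series. The decay rate of the distribution of $a$ is $\mathcal E_0=-4\pi^4E_4(q_*)=2803.782\ldots$, where $q_*$ is a critical point of the Eisenstein series $E_4$. We also obtain the prefactor of this tail and, at every aspect ratio, the joint density of $S$ and $\ell$ and the mean shape. The latter accounts for both the cubic and the quartic edge laws found in earlier work.

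## 1. Introduction

Magnetic domain walls, crack fronts and contact lines advance through a disordered medium in bursts called avalanches. The motion of their center of mass is often described by the ABBM model [1]. Its spatially extended version, the BFM, is the mean-field theory of avalanches at depinning [2], and it gives access to their spatial structure.

Thiery, Le Doussal and Wiese [3] found the joint law of the local avalanche sizes in the discrete BFM. Identities of this kind have since been proved for additive Lévy fields [4]. From a formal continuum limit, the authors of [3] argued that on a line the reduced shape $s(x)$ concentrates at large $a$ on a saddle point of $\int (s'')^2/4s$. They computed it numerically, with action $2803.8\pm0.2$, and treated fluctuations by numerical diagonalization. The power law in front of the exponential tail was not derived. Actions of the same type occur in large deviations for branching processes [5].

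Later work identified the BFM with super-Brownian motion [6]. It also gave the density of $\ell$ [7] and the mean shape at fixed $\ell$, integrated over $S$ [8, 9]. That shape vanishes cubically at the edges, whereas the saddle point vanishes quartically. Ref. [9] contains the Laplace transform of the joint law of size and extension, and extracts the mean size from it.

The same elliptic functions describe random trees between two walls [10], and they give an integral formula for the joint distribution function of the two edges [11]. In [10] the radius of convergence on a finite lattice is identified with a turning point in the elliptic nome, an idea we use below. The continuum limit studied there stops before that point. To our knowledge the limit shape has been neither established nor computed analytically, and $d>1$ has not been treated.

In this article we start from the instanton equation instead of the path integral. We show that the generating function of confined avalanches has a square-root branch point, and we follow this point under an arbitrary small source. The estimate needed for its existence is adapted from [12, 13]. The passage from a moving singularity to a Gaussian law follows analytic combinatorics [14].

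Section 2 defines the model. Section 3 derives the size density of confined avalanches in dimension $d$, and Section 4 deduces the limit theorem for the shape. Section 5 gives the optimal shape on the line, and Section 6 treats finite aspect ratios. The appendices contain the analytic estimates. Decimal values come from summing a few terms of $q$-series by hand.

## 2. The Brownian force model

### 2.1 Model

We take short-ranged elasticity and set the friction and the disorder strength to one. After a kick of strength $w$ at a seed $x\in\mathbb R^d$, the velocity obeys

$$\partial_t\dot u=\nabla^2\dot u-m^2\dot u+\sqrt{2\dot u}\,\xi,\qquad \dot u|_{t=0}=w\delta_x, \tag{1}$$

where $\xi$ is a white noise. We understand (1) as super-Brownian motion [6].

The local size is $S_x=\int_0^\infty\dot u_{xt}\,dt$, in general a measure. We write $S[f]=\int fS_x\,dx$ and $S=S[1]$, and we call $\Omega$ the support of $S_x$.

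Single avalanches are described by the density $\mathbb N_x=\lim_{w\to0}w^{-1}\mathrm{Prob}$, which is the excursion measure of the Brownian snake. The mass multiplies it by $e^{-m^4S/4}$. This factor drops out at fixed $S$, so we set $m=0$.

We use two known properties [15–17].

**(P1)** $\mathbb N_x$ is covariant under translations and rotations. Dilating space by $r$ and multiplying total sizes by $r^4$ maps $\mathbb N_x$ to $r^2\mathbb N_{rx}$. The density of $S$ is $1/(2\sqrt\pi S^{3/2})$. The set $\Omega$ is compact, contains $x$, and meets any given ball with positive measure.

**(P2)** Let $B$ be a bounded domain and let $f\le0$ be continuous on $\bar B$. Then $U_f(x)=\mathbb N_x[1-e^{S[f]}\mathbf 1_{\Omega\subset B}]$ is finite and continuous in $B$. In the sense of distributions it solves the instanton equation

$$\nabla^2U_f=U_f^2+f. \tag{2}$$

### 2.2 Observables

From now on $B$ is a bounded connected Lipschitz domain. We denote by $\|\cdot\|$ the supremum norm, and by $C_0(B)$ the continuous functions vanishing on $\partial B$. The generating function of confined avalanches is

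$$Z_f(x)=\mathbb N_x\big[e^{S[f]}-1;\ \Omega\subset B\big]=U_0(x)-U_f(x).$$

With the Dirichlet Green operator $G=(-\nabla^2+2U_0)^{-1}$, Eq. (2) becomes (Appendix A)

$$Z_f=G(Z_f^2+f). \tag{3}$$

For a constant $\lambda$, the function $\partial_\lambda Z_{\lambda+g}$ is the Laplace transform $\int dS\,e^{\lambda S}S\rho_B$, where

$$\rho_B(x,S;g)\,dS=\mathbb N_x\big[e^{S[g]};\ \Omega\subset B,\ S\in dS\big].$$

We define the extension $\ell$ and the center $\bar x$ as follows.

- On the line, let $r_1<r_2$ be the extreme points of $\Omega$. Then $\ell=r_2-r_1$, $\bar x=(r_1+r_2)/2$, and $B=(-\frac12,\frac12)$.
- For $d\ge2$, choose a convex $B$ containing $0$. Then $\bar x$ is the seed and $\ell=\inf\{r:\Omega\subset\bar x+rB\}$. For the unit ball, $\ell$ is the radius of the avalanche.

The reduced shape is defined by $S_{\bar x+\ell x}=S\ell^{-d}s(x)$, so that $\int s=1$. By (P1), its law at fixed $S$ and $\ell$ depends only on $a=S/\ell^4$. Conditional averages $\langle\cdot\rangle_a$ are ratios of the continuous densities constructed below.

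## 3. Derivation of the size density of confined avalanches

### 3.1 The critical instanton

Let $\mathcal E$ be the supremum of the real $\lambda$ for which $Z_\lambda$ is bounded. Appendix A proves the following for $d\le15$.

1. One has $0<\mathcal E<\infty$. For complex $f$ with $\sup\mathrm{Re}f<\mathcal E$, the function $Z_f\in C_0(B)$ is analytic in $f$ and solves (3).
2. As $\lambda\uparrow\mathcal E$, $Z_\lambda$ increases to a solution $Z_{\mathcal E}\in C_0(B)$. We set $U_*=U_0-Z_{\mathcal E}$ and $L=-\nabla^2+2U_*$.
3. The kernel of $L$ in $C_0(B)$ is spanned by a positive function $s_0$, which we normalize by $\int s_0=1$. For bounded $F$, the equation $Lh=F$ has a solution in $C_0(B)$ if and only if $\int s_0F=0$.

In particular,

$$\nabla^2U_*=U_*^2+\mathcal E,\qquad \nabla^2s_0=2U_*s_0. \tag{4}$$

If $Z$ is any bounded real solution of (3) with constant source $\lambda$, then $v=Z-Z_{\mathcal E}$ satisfies $Lv=v^2+\lambda-\mathcal E$. Hence

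$$\mathcal E-\lambda=\int s_0v^2\ge0. \tag{5}$$

Applying (5) in both directions shows that (4) has only one solution $(\mathcal E,U_*,s_0)$ with $U_*-U_0$ bounded and $s_0$ positive, bounded and normalized.

### 3.2 The branch point

Take $f=\lambda+g$ with $g$ small and $\lambda$ close to $\mathcal E$. Write $Z=Z_{\mathcal E}-ts_0+h$ with $\int s_0^2h=0$. Equation (3) reads

$$Lh=(h-ts_0)^2+\lambda-\mathcal E+g. \tag{6}$$

The operator $GL=1-2GZ_{\mathcal E}$ is the identity minus a compact operator. By property 3 and $\int s_0\neq0$, the map $(h,\mu)\mapsto G(Lh-\mu)$ is therefore a bijection onto $C_0(B)$. The implicit function theorem gives $h$ and $\lambda$ as analytic functions of $(t,g)$.

To first order $h=h_g$, where $h_g\in C_0(B)$ is defined by

$$Lh_g=g-\int s_0g,\qquad \int s_0^2h_g=0. \tag{7}$$

Integrating (6) against $s_0$, the cross term vanishes and

$$\lambda(t,g)=\mathcal E-\int s_0g-\kappa t^2-\int s_0h^2,\qquad \kappa=\int s_0^3. \tag{8}$$

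Since $\kappa>0$, $\lambda(\cdot,g)$ has a unique critical point near zero, located at $t=O(\|g\|^2)$. The critical value is analytic in $g$:

$$\Lambda(g)=\mathcal E-\int s_0g-\int s_0h_g^2+O(\|g\|^3). \tag{9}$$

We can thus write $\lambda=\Lambda(g)-\zeta^2$, with an analytic coordinate $\zeta=\sqrt\kappa\,t+\cdots$. Then $Z$ is analytic in $(\zeta,g)$, and at $g=0$

$$Z=Z_{\mathcal E}-\zeta s_0/\sqrt\kappa+O(\zeta^2). \tag{10}$$

Because $Z_\lambda<Z_{\mathcal E}$ for $\lambda<\mathcal E$, the generating function is the branch $\zeta=+\sqrt{\Lambda(g)-\lambda}$.

### 3.3 Laplace inversion

Appendix B shows that no other singularity competes with this one. Precisely, there is $\eta>0$ such that, for $g$ small enough,

$$\rho_B(x,S;g)=\frac1{2\pi i}\int_\Gamma e^{-\lambda S}Z_{\lambda+g}(x)\,d\lambda. \tag{11}$$

The contour $\Gamma$ follows the curve $\mathrm{Re}\,\lambda=\mathcal E+\eta(1+|\mathrm{Im}\,\lambda|)$, with a detour around the cut $\Lambda(g)+[0,\infty)$. Along it, $\|Z_{\lambda+g}\|=O(|\lambda|^{1/2})$.

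We restrict $g$ so that $|\Lambda(g)-\mathcal E|<\eta/2$. The curve contributes $O(e^{-(\mathcal E+\eta)S})$, as do its derivatives in $S$. On the cut we apply Watson's lemma: each odd power $\zeta^n$ gives $e^{-S\Lambda(g)}S^{-1-n/2}/\Gamma(-n/2)$. The bounds are uniform in $g$, so Cauchy's formula controls derivatives in $g$. This yields our first result.

**Result 1.** *Let $B\subset\mathbb R^d$ be a bounded connected Lipschitz domain with $d\le15$. For all sufficiently small complex $g\in C(\bar B)$,*

$$\rho_B(x,S;g)=S^{-3/2}e^{-S\Lambda(g)}A(x,S;g), \tag{12}$$

*where $A$ is analytic in $g$ and smooth in $S$. As $S\to\infty$, it has an asymptotic expansion $\sum_{k\ge0}A_k(x;g)S^{-k}$. The expansion is uniform in $x$ and $g$ and may be differentiated in $S$ and $g$. Its leading term satisfies $A_0(x;0)=s_0(x)/(2\sqrt{\pi\kappa})$.*

The restriction on $d$ is needed for this mechanism. For a ball in $d\ge16$ the critical instanton does not exist (Appendix A).

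## 4. Typical shape and fluctuations at large aspect ratio

Result 1 concerns avalanches that stay inside $B$. To fix the extension exactly, we differentiate with respect to the boundary.

Consider first the line. By translation invariance we may integrate over the seed. Let $\gamma$ be a real $C^2$ function and let $\epsilon$ be small. By (P1),

$$\Phi:=\int_{r_1}^{r_2}\rho_{(r_1,r_2)}(x,S;\epsilon\gamma)\,dx=\ell^{-5}\int_B\rho_B(x,S/\ell^4;g)\,dx,\qquad g(x)=\epsilon\ell^4\gamma(\bar x+\ell x).$$

The density of $(S,r_1,r_2)$, weighted by $e^{\epsilon S[\gamma]}$, is

$$-\partial_{r_1}\partial_{r_2}\Phi=\big(\partial_\ell^2-\tfrac14\partial_{\bar x}^2\big)\Phi.$$

By Result 1, $\Phi=S^{-3/2}e^{-S\Psi}\tilde A$ with $\Psi=\ell^{-4}\Lambda(g)$. Near $(\ell,\bar x)=(1,0)$, the first two derivatives of $\Psi$ and $\tilde A$ are bounded uniformly in large $S$ and small $\epsilon$. At that point $\partial_\ell\Psi=-4\mathcal E+O(\epsilon)$ and $\partial_{\bar x}\Psi=O(\epsilon)$. Therefore, with $S=a$,

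$$-\partial_{r_1}\partial_{r_2}\Phi=\frac{8\mathcal E^2}{\sqrt{\pi\kappa}}\,a^{1/2}e^{-a\Lambda(\epsilon\gamma)}\big[1+O(\epsilon)+O(1/a)\big]. \tag{13}$$

For $d\ge2$ we apply $\partial_\ell$ once to $\rho_{\ell B}(0,S;\epsilon\gamma)=\ell^{-6}\rho_B(0,S/\ell^4;g)$. In the same way this produces a factor $4\mathcal Ea[1+O(\epsilon)+O(1/a)]$.

In both cases, dividing by the value at $\epsilon=0$ gives

$$\big\langle e^{\epsilon a\int\gamma s}\big\rangle_a=e^{a[\mathcal E-\Lambda(\epsilon\gamma)]}\big[1+O(\epsilon)+O(1/a)\big].$$

We insert (9). Taking $\epsilon=\theta/\sqrt a$ gives the fluctuations, and taking $\epsilon$ small and fixed gives a Chernoff bound.

**Result 2.** *Let $d\le15$, and condition on the exact values of $S$ and $\ell$. For every real $C^2$ function $\gamma$ and every $\delta>0$, the probability that $|\int\gamma(s-s_0)|>\delta$ is exponentially small in $a$. Moreover, for every fixed $\theta$,*

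$$\Big\langle\exp\Big(\theta\sqrt a\int\gamma\,(s-s_0)\Big)\Big\rangle_a=\exp\Big(\theta^2\int s_0h_\gamma^2\Big)\big[1+O(a^{-1/2})\big]. \tag{14}$$

*Thus $\sqrt a\int\gamma(s-s_0)$ converges to a centered Gaussian variable of variance $2\int s_0h_\gamma^2$. The same holds for avalanches of size $S=a$ with a given seed, conditioned to stay in any domain of Result 1, with $s=S_x/S$.*

On the line, (7) is solved by $h_\gamma=s_0\psi$, where

$$\psi'(x)=-\frac1{s_0(x)^2}\int_{-1/2}^xs_0\Big(\gamma-\int s_0\gamma\Big),\qquad \int s_0^3\psi=0.$$

The limiting variance $2\int s_0^3\psi^2$ is thus given by quadratures. The choice $\gamma=2x$ gives the variance of the asymmetry studied in [3].

## 5. The optimal shape for an elastic line

### 5.1 Solution in terms of Eisenstein series

We now take $B=(-\frac12,\frac12)$, and write $\mathcal E_0$ for $\mathcal E$ and $y=x+\frac12$. With $\sigma_k(n)$ the sum of the $k$-th powers of the divisors of $n$, set

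$$E_2=1-24\sum\sigma_1(n)q^n,\qquad E_4=1+240\sum\sigma_3(n)q^n,\qquad E_6=1-504\sum\sigma_5(n)q^n,$$

and $\Delta=(E_4^3-E_6^2)/1728$. With $D=q\,d/dq$, Ramanujan's identities [18] are

$$DE_2=\frac{E_2^2-E_4}{12},\qquad DE_4=\frac{E_2E_4-E_6}3,\qquad DE_6=\frac{E_2E_6-E_4^2}2. \tag{15}$$

The Weierstrass function with periods $1$ and $\tau$, where $q=e^{2\pi i\tau}$, is

$$\wp(y;q)=\frac{\pi^2}{\sin^2\pi y}-\frac{\pi^2}3+8\pi^2\sum_{n\ge1}\frac{nq^n}{1-q^n}(1-\cos2\pi ny).$$

Its invariants are $g_2=\frac43\pi^4E_4$ and $g_3=\frac8{27}\pi^6E_6$. Since $\wp''=6\wp^2-g_2/2$, the function $6\wp$ solves (2) with the constant source

$$\lambda(q)=-4\pi^4E_4(q). \tag{16}$$

We also need $D\wp=8\pi^2Q$, where

$$Q(x;q)=\sum_{n\ge1}c_n\big[1-(-1)^n\cos2\pi nx\big],\qquad c_n=\frac{n^2q^n}{(1-q^n)^2}.$$

Its integral is $\bar c=\sum c_n=-DE_2/24$.

The series $E_4'(q)/240=1+18q+84q^2+292q^3+630q^4+\cdots$ is positive for $q\ge0$. On $[-0.08,0]$ it is increasing and changes sign. Its largest real zero is therefore the simple zero

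$$q_*=-0.0767023\ldots,$$

and $\lambda(q)$ decreases on $[q_*,1)$. Critical points of $E_4$ have been studied in their own right, including their link with the Lamé operator [19, 20].

At $q_0=-e^{-\pi\sqrt3}\in(q_*,0)$ one has $E_4=0$, and $6\wp$ is the known solution $U_0$ [7]. For $q\in[q_*,1)$ the function $U_0-6\wp$ is bounded, so it solves (3) with source $\lambda(q)$. By (5), $\lambda(q_*)\le\mathcal E_0$.

This solution vanishes at $q_0$. By local uniqueness it equals $Z_{\lambda(q)}$ near $q_0$, and by analyticity on all of $(q_*,1)$.

Suppose that $\lambda(q_*)<\mathcal E_0$. Then $Z_\lambda$ would be analytic at $\lambda(q_*)$, and $D\wp$ would vanish at $q_*$ together with $D\lambda$. This is false, since $c_1\ne0$. Hence $\lambda(q_*)=\mathcal E_0$. Applying $D$ to (2) at $q_*$ gives $LQ=0$, so $Q$ is proportional to $s_0$.

At $q_*$ one has $E_6=E_2E_4$, and (15) gives

$$DE_6=-144\,\bar cE_4,\qquad D^2E_4=40\,\bar cE_4,\qquad D^3E_4=E_2\,D^2E_4. \tag{17}$$

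To leading order in $\delta=\ln(q/q_*)$ we then have $t=48\pi^2\bar c\,\delta$ and $\lambda-\mathcal E_0=20\,\mathcal E_0\bar c\,\delta^2$. Comparison with (8) determines $\kappa$.

**Result 3.** *On the line, with all series evaluated at $q_*$,*

$$\mathcal E_0=-4\pi^4E_4=2803.782\ldots,\qquad \kappa=\frac{10E_4}{E_4-E_2^2}\approx5.442, \tag{18}$$

$$s_0(x)=\frac1{\bar c}\sum_{n\ge1}\frac{n^2q_*^n}{(1-q_*^n)^2}\big[1-(-1)^n\cos2\pi nx\big]. \tag{19}$$

Numerically,

$$s_0(x)=1+1.4410\cos2\pi x+0.5186\cos4\pi x+0.0884\cos6\pi x+0.0121\cos8\pi x+\cdots.$$

The behavior at the edge follows from the Laurent series

$$\wp=\frac1{y^2}+\frac{g_2}{20}y^2+\frac{g_3}{28}y^4+\frac{g_2^2}{1200}y^6+O(y^8). \tag{20}$$

Together with (17), it gives $s_0=\frac{\mathcal E_0}{21}y^4+O(y^8)$.

These formulas agree with the shooting solution of [3], rescaled to unit extension:

| Quantity | Result 3 | Ref. [3] |
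|---|---|---|
| $\mathcal E_0$ | $2803.782$ | $2803.8\pm0.2$ |
| $s_0(0)$ | $3.0617$ | $3.0617$ |
| $s_0''(0)/s_0(0)$ | $-58.63$ | $-58.63$ |

### 5.2 The saddle point is the global minimum

Let $s\ge0$ have an absolutely continuous derivative, with $s=s'=0$ at both ends, $\int s=1$, and finite action. Pointwise,

$$\frac{(s'')^2}{4s}=\frac{(Ls)^2}{4s}+U_*s''-U_*^2s.$$

Near an edge, the Cauchy–Schwarz inequality gives $|s'(y)|\le o(1)\,(\int_0^ys)^{1/2}$. Integrating, $\sup_{[0,y]}s=o(y^3)$, and then $s'=o(y^2)$. Since $U_*\sim6/y^2$, the boundary terms $U_*s'-U_*'s$ vanish. Two integrations by parts and (4) give

$$\int\frac{(s'')^2}{4s}=\mathcal E_0+\int\frac{(Ls)^2}{4s}.$$

Thus (19) is the unique global minimizer of the action of [3].

## 6. The elastic line at finite aspect ratio

### 6.1 Joint density of size and extension

Let $\rho(S,\ell)$ be the density of $(S,\ell)$ under $\mathbb N_x$. In an interval of length $\ell$ the instanton is $6\ell^{-2}\wp(y/\ell;q)$, with $\lambda\ell^4=-4\pi^4E_4(q)$. Integrating $\partial_\lambda Z_\lambda$ over the seed gives

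$$\int_0^\infty dS\,Se^{\lambda S}\int_0^\ell d\ell'\,(\ell-\ell')\,\rho(S,\ell')=\partial_\lambda\frac{2\pi^2E_2}\ell. \tag{21}$$

On functions of $q$ we have $\ell\partial_\ell=(4E_4/DE_4)D$ and $\partial_\lambda=-\ell^4(4\pi^4DE_4)^{-1}D$. Put $J=-18g_3/\ell^6$. The identities (15) give

$$\partial_\ell\frac{2\pi^2E_2}\ell=\frac{4\pi^2}{3\ell^2}\frac{DE_6}{DE_4}=\partial_\lambda J,\qquad W:=\partial_\ell J=\frac{18432\,\pi^6}{\ell^7}\frac\Delta{DE_4}.$$

Applying $\partial_\ell^2$ to (21) shows that $S\rho$ has Laplace transform $\partial_\lambda^2W$. Hence $\rho/S$ is the inverse transform of $W$.

In the variable $q$, the denominator $DE_4$ cancels against $d\lambda$. Appendix C shows that the inversion contour becomes a counterclockwise loop $\mathcal C$ in the unit disc. It starts and ends at $q=1$, where it makes angles of $45^\circ$ with the real axis. We define

$$I_a[F]=-\frac1{2\pi i}\oint_{\mathcal C}F(q)\,e^{4\pi^4aE_4(q)}\,\frac{dq}q.$$

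To obtain the law of $a$ at fixed $S$, we divide $\rho$ by the density of $S$ and change variables from $\ell$ to $a$. Its tail follows from (13).

**Result 4.** *For all $S,\ell>0$,*

$$\rho(S,\ell)=73728\,\pi^{10}\,\ell^{-7}\,a\,I_a[\Delta]. \tag{22}$$

*At any fixed $S$, the aspect ratio has the probability density*

$$p(a)=36864\,\pi^{21/2}a^{3/2}I_a[\Delta]=\frac{4\mathcal E_0^2}{\sqrt\kappa}\;a\,e^{-\mathcal E_0a}\,\big[1+O(1/a)\big]. \tag{23}$$

The lattice data of [3] were fitted with a prefactor $a^{-2}$. In the continuum the asymptotic power is $+1$.

As a check, $\int\rho(S,\ell)\,dS=\partial_\lambda W|_{\lambda=0}=4\pi^2E_2(q_0)/\ell^3$. Since $E_2(q_0)=2\sqrt3/\pi$, this is the density $8\sqrt3\,\pi/\ell^3$ of [7].

### 6.2 The mean shape

By (3), the response of $Z_\lambda$ to a source $\gamma$ is $R_\lambda\gamma$, where $R_\lambda=(1-2GZ_\lambda)^{-1}G$. This operator is symmetric, so $\int R_\lambda\gamma=\int\gamma\,\partial_\lambda Z_\lambda$.

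Consequently, after integration over the seed, the first moment of $S_x$ among confined avalanches has density $S\rho_B(x,S;0)$. On the unit interval, the inversion of Appendix C gives

$$a\,\rho_B(x,a;0)=48\pi^2I_a[Q(x;\cdot)]. \tag{24}$$

This function is smooth up to the edges and vanishes there as $y^4$ (Section 6.3). We may therefore apply $\partial_\ell^2-\frac14\partial_{\bar x}^2$ without boundary terms. On a general interval, (24) carries a factor $\ell^{-2}$ and has arguments $(x-\bar x)/\ell$ and $S/\ell^4$. Dividing by $S\rho(S,\ell)$ gives the mean shape.

**Result 5.** *For every $a>0$, with $\Theta=x\partial_x+4a\partial_a$,*

$$\langle s(x)\rangle_a=\frac{\big[(\Theta+2)(\Theta+3)-\frac14\partial_x^2\big]I_a[Q(x;\cdot)]}{1536\,\pi^8a^2\,I_a[\Delta]}. \tag{25}$$

### 6.3 Behavior at the edges

Insert (20) into (24), and let $y=x-r_1$. The terms in $y^2$ and $y^6$ are polynomials in $\lambda$ and integrate to zero. What remains is $y^4j/84+O(y^8)$, where $j$ is the inverse transform of $\partial_\lambda J$.

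By Section 6.1, $\partial_\ell j=\rho(S,\ell)$. Applying $-\partial_{r_1}\partial_{r_2}=(\partial_y+\partial_\ell)\partial_\ell$, we obtain at fixed $S$ and $\ell$

$$\langle S_{r_1+y}\rangle_{S,\ell}=\frac{y^3}{21}+\frac{y^4}{84}\,\partial_\ell\ln\rho(S,\ell)+O(y^7). \tag{26}$$

The cubic law of [8, 9] therefore holds at every fixed size, always with the amplitude $1/21$. Averaging the two coefficients over $S$ gives $y^3/21-y^4/(28\ell)$.

At large $a$ one has $\partial_\ell\ln\rho\simeq4\mathcal E_0a/\ell$, and the second term of (26) becomes the quartic edge of $s_0$. The two terms are equal at $y\simeq\ell/(\mathcal E_0a)$. The cubic region thus shrinks to a point as $a\to\infty$, which is why the saddle point does not show it.

### 6.4 The leading correction to the optimal shape

Fix $x$ inside $B$. By (2), the first two $x$-derivatives of $Z$ are polynomially bounded on $\Gamma$, so the expansion (12) may also be differentiated twice in $x$.

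Its terms are given by the saddle-point expansion of (24) at $q_*$. With $e_k=4\pi^4D^kE_4$, the relative correction to $Q$ at order $1/a$ is

$$\frac{e_3\,DQ-e_2\,D^2Q}{2e_2^2},$$

up to a multiple of $Q$. Up to an $x$-independent factor, the operator in (25) acts as $1-x\partial_x/(2\mathcal E_0a)+O(a^{-2})$. Using (17), and fixing the multiple of $s_0$ by normalization, we find

$$\langle s(x)\rangle_a=s_0(x)+\frac{b(x)-s_0(x)\int b}{a}+O(a^{-2}),\qquad b=\frac{D^2Q-E_2\,DQ}{80\,\mathcal E_0\,\bar c^2}\bigg|_{q_*}-\frac{x\,s_0'}{2\mathcal E_0}. \tag{27}$$

At the center, $\langle s(0)\rangle_a\simeq3.0617-6.48\times10^{-4}/a$. The shape is flatter at finite $a$, as observed in [3]. The last term of $b$ is cubic at the edges, so it lies outside the quartic ansatz used there.

## 7. Conclusion

We have proved that BFM avalanches of large aspect ratio take a deterministic shape, with Gaussian fluctuations of order $a^{-1/2}$. This holds for all $d\le15$, which includes the upper critical dimension $d=4$ of depinning. On the line, the numerical saddle point of [3] is replaced by the closed forms (18) and (19). Equations (22) and (25) extend the solution to all aspect ratios.

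Some questions remain open. Our limit theorem concerns averages of $s$ against smooth test functions, and we have not proved uniform convergence of individual shapes. For $d\ge2$ the shape is characterized by (4) but is not explicit. Long-ranged elasticity and the limit shape for $d\ge16$ are not treated.

## Appendix A. Existence of the critical instanton

*The Green operator.* Let $r$ be the distance from $x$ to $\partial B$. Since $B$ is Lipschitz, its complement contains a ball of radius $cr$ within distance $2r$ of $x$. By (P1),

$$U_0(x)\ge c'/r^2. \tag{A.1}$$

Define $G$ by the Feynman–Kac formula. Its kernel is symmetric, positive, and bounded by the Dirichlet Green function of $-\nabla^2$. Together with interior elliptic estimates, this makes $G$ compact from $L^\infty$ to $C_0(B)$.

We have $(-\nabla^2+2U_0)U_0=U_0^2>0$, and $U_0\to\infty$ at $\partial B$. Hence a bounded $h$ with $(-\nabla^2+2U_0)h\le0$ satisfies $h\le\epsilon U_0$ for all $\epsilon>0$, that is $h\le0$. It follows that $GF$ is the only bounded solution of $(-\nabla^2+2U_0)h=F$. For $f\le0$, (P1) gives $|Z_f|\le\|f\|^{1/2}$, and so (2) implies (3).

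*Positive and complex sources.* Near $\lambda=0$, the implicit function theorem solves (3) by the series $\sum\lambda^nT_n$, where

$$T_1=G1,\qquad T_n=G\sum_{k=1}^{n-1}T_kT_{n-k}.$$

Differentiating at $\lambda=0^-$ gives $\mathbb N_x[S^n;\Omega\subset B]=n!\,T_n(x)$. By monotone convergence, $Z_\lambda$ equals this series for all $\lambda\ge0$. In particular $\mathcal E>0$. By induction on the partial sums, $Z_\lambda$ lies below any bounded real solution of (3) with the same source.

If $\sup\mathrm{Re}f\le\lambda$ with $0<\lambda<\mathcal E$, then $|e^{S[f]}-1|\le C(e^{\lambda S}-1)$, locally uniformly in $f$. Hence $Z_f$ is analytic for $\sup\mathrm{Re}f<\mathcal E$, and (3) holds there by analytic continuation.

*Stability.* For $0\le\lambda<\mathcal E$, the function $Z'=\partial_\lambda Z_\lambda$ is positive and solves $(-\nabla^2+2U_\lambda)Z'=1$. For compactly supported $\chi\in H^1$, integration by parts gives

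$$\int\big(|\nabla\chi|^2+2U_0\chi^2\big)-2\int Z_\lambda\chi^2=\int Z'^2\,|\nabla(\chi/Z')|^2+\int\frac{\chi^2}{Z'}\ge0. \tag{A.2}$$

Since $Z_\lambda\ge\lambda G1$, any fixed $\chi\neq0$ shows that $\mathcal E<\infty$.

*A uniform bound.* We follow [13]. Put $Y=(Z_\lambda-1)_+$, which has compact support, and $k=10/3$, so that $(2k-1)/k^2=0.51$. Multiply $(-\nabla^2+2U_0)Z_\lambda=Z_\lambda^2+\lambda$ by $Y^{2k-1}$, and use (A.2) with $\chi=Y^k$:

$$\int\big[(Y+1)^2+\lambda\big]Y^{2k-1}\ \ge\ 0.51\int\big(|\nabla Y^k|^2+2U_0Y^{2k}\big)\ \ge\ 1.02\int Y^{2k+1}.$$

By Hölder's inequality, $Z_\lambda$ is bounded in $L^p$ uniformly in $\lambda$, with $p=2k+1=23/3$.

For $d\le15$ we can choose $\nu$ with $\max(d,p)/2<\nu<p$. Then $G$ maps $L^\nu$ to $L^\infty$, and

$$\|Z_\lambda\|\le C\big(1+\|Z_\lambda^2\|_{L^\nu}\big)\le C'\big(1+\|Z_\lambda\|^{2-p/\nu}\big).$$

As $2-p/\nu<1$, the norm $\|Z_\lambda\|$ stays bounded. The increasing limit $Z_{\mathcal E}$ solves (3) and lies in $C_0(B)$.

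*The zero mode.* For $0<\lambda\le\mathcal E$, the operator $K_\lambda=2GZ_\lambda$ is compact, has a positive kernel, and is self-adjoint in $L^2(Z_\lambda dx)$. By the Perron–Frobenius theorem, its spectral radius is a simple eigenvalue with a positive eigenfunction.

For $\lambda<\mathcal E$, pairing $Z'=K_\lambda Z'+G1$ with this eigenfunction shows that the radius is less than one. If it were still less than one at $\mathcal E$, the implicit function theorem would give bounded solutions for some $\lambda>\mathcal E$. These would dominate $Z_\lambda$, contradicting the definition of $\mathcal E$.

Hence $K_{\mathcal E}s_0=s_0$ for some $s_0>0$. By the Fredholm alternative, $(1-K_{\mathcal E})h=GF$ is solvable if and only if $\int2Z_{\mathcal E}s_0\,GF=\int s_0F$ vanishes. This completes the proof of properties 1–3.

*Dimensions $d\ge16$.* The threshold is that of Joseph and Lundgren [12]. Let $B$ be a ball centered at $0$. Suppose that $Z_{\mathcal E}$ is bounded, so that $s_0$ exists.

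Put $V=2(d-4)/|x|^2$. For $d\ge16$ one has $4(d-4)<(d-2)^2/4$, so $-\nabla^2-2V\ge0$ by Hardy's inequality. The radial function $X=U_*+V$ is positive near the origin and solves

$$(-\nabla^2-2V)X=-X^2-\mathcal E.$$

If $X$ had a first zero, multiplying by $X$ and integrating up to that radius would contradict Hardy's inequality. Thus $X>0$. Then $L=-\nabla^2-2V+2X$ has no zero mode, a contradiction.

## Appendix B. Analytic continuation and the inversion contour

Since $Z_{\mathcal E}$ is bounded, dominated convergence and the compactness of $G$ show that $Z_f$ is norm-continuous on $\sup\mathrm{Re}f\le\mathcal E$. By (P1), $\|Z_\lambda\|\le C(1+|\lambda|)^{1/2}$ for $\mathrm{Re}\,\lambda\le\mathcal E$.

Let $\lambda=\mathcal E+i\omega$ with $\omega\ne0$. Since $S$ has a density,

$$V_\omega(x):=\mathrm{Re}\,U_\lambda-U_*=\mathbb N_x\big[e^{\mathcal ES}(1-\cos\omega S);\ \Omega\subset B\big]>0.$$

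*Invertibility.* Suppose that $h=K_\lambda h$. Kato's inequality and the maximum principle give $|h|\le2G(|h|\,\mathrm{Re}\,Z_\lambda)$. Integrating against $2Z_{\mathcal E}s_0$ yields $\int V_\omega s_0|h|\le0$, so $h=0$. By the Fredholm alternative, $R_\lambda=(1-K_\lambda)^{-1}G$ exists, and it is continuous in $\omega\ne0$.

*Large $\omega$.* If $x$ is farther than $|\omega|^{-1/4}$ from $\partial B$, we restrict $V_\omega(x)$ to avalanches that stay within that distance of $x$. Scaling then gives $V_\omega(x)\ge c|\omega|^{1/2}$. Closer to the boundary we use (A.1).

Thus $\mathrm{Re}\,U_\lambda\ge c|\omega|^{1/2}-\|Z_{\mathcal E}\|$ throughout $B$. By Kato's inequality and the maximum principle, $\|R_\lambda\|\le1/(2\inf\mathrm{Re}\,U_\lambda)$ for large $|\omega|$. Hence, for each $\delta>0$,

$$\|R_\lambda\|\le M_\omega:=C_\delta(1+|\omega|)^{-1/2}\qquad\text{for }|\omega|\ge\delta.$$

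*Continuation.* Adding $\mu+g$ to the source changes $Z_\lambda$ by a solution of $v=R_\lambda(v^2+\mu+g)$. If $|\mu|+\|g\|\le1/(8M_\omega^2)$, this is a contraction on the ball $\|v\|\le1/(4M_\omega)$.

Therefore $Z$ extends analytically to a disc of radius $c(1+|\omega|)$ around $\mathcal E+i\omega$, where it is $O((1+|\omega|)^{1/2})$. We choose $\delta$ so small that the neighborhood of Section 3.2 contains $|\lambda-\mathcal E|\le3\delta$. All these extensions are jointly analytic in $(\lambda,g)$ and coincide with $Z_{\lambda+g}$ to the left of the line $\mathrm{Re}\,\lambda=\mathcal E-\|g\|$. They therefore agree with each other.

For small $\eta$ and $\|g\|\ll\eta$, they cover the region $|\mathrm{Re}\,\lambda-\mathcal E|<2\eta(1+|\mathrm{Im}\,\lambda|)$, minus the cut $\Lambda(g)+[0,\infty)$.

*Inversion.* By Cauchy's estimate, $\partial_\lambda^2Z_{\lambda+g}=O(|\lambda|^{-3/2})$ on the line $\mathrm{Re}\,\lambda=\mathcal E-\eta$. Fourier inversion shows that $S^2\rho_B$ exists and is continuous. Moving the contour to $\Gamma$ and integrating by parts twice gives (11).

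## Appendix C. The contour in the nome

Set $\ell=1$ and $z=-1/\tau$, and let a hat denote evaluation at the nome $e^{2\pi iz}$. The modular transformations [18] give

$$\lambda=-4\pi^4z^4\hat E_4,\qquad \Delta\,\frac{dq}{2\pi iq}=z^{10}\hat\Delta\,dz,\qquad \wp(y;q)=z^2\hat\wp(zy).$$

For large $\mathrm{Im}\,z$, both $\hat E_4-1$ and $\hat\Delta$ are exponentially small. Take $\lambda_1$ large. In the region $\mathrm{Re}\,\lambda\le-\lambda_1+\eta|\mathrm{Im}\,\lambda|$, the first relation then has an analytic inverse $z\simeq i(-\lambda/4\pi^4)^{1/4}$.

For real $\lambda$ this inverse is the branch $q\to1$ of Section 5. The formulas for $Z_\lambda$ and $W$ therefore hold in the whole region. There $W$ decays like $e^{-c|\lambda|^{1/4}}$.

We take the boundary of this region as the inversion contour. In the $z$-plane it runs from left to right. Its ends can be rotated to $\arg z=3\pi/4$ and $\arg z=\pi/4$. Indeed, in the sectors swept, $e^{-\lambda a}$ decays like $e^{-c|z|^4}$, while the other factors grow at most polynomially.

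The polynomial bound also holds for all $y$-derivatives of $Q$, uniformly in $y\in[0,1]$. The reason is that the segment $[0,z]$ stays at distance at least $1/\sqrt2$ from the poles of $\hat\wp$ other than its endpoints, and the poles at the endpoints cancel in $D\wp$. This justifies differentiating and expanding (24) under the integral sign. The image of the final contour under $q=e^{-2\pi i/z}$ is the loop $\mathcal C$.
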